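\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\II}{\mathbb I}
\newcommand{\IH}{\mathbb H}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\ulim}{\mathrm u\mbox{-}\kern-2pt\varinjlim}

\title[A characterization of $l_2\times\IR^\infty$]{An intrinsic topological characterization of the LF-space $l_2\times\IR^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} We characterize the topology of the LF-space $l_2\times\IR^\infty$ and of its open subspaces by an extension property for perfect maps. As applications, we determine which complete topological groups are homeomorphic to these spaces, and extend the topological classification of separable LF-spaces to all sequentially retractive inductive limits of Fr\'echet spaces.
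\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to do for the space $l_2\times\IR^\infty$ what the theorems of Toru\'nczyk and Sakai do for its two factors, namely to characterize it by purely topological extension properties.

An {\em LF-space} is the locally convex direct limit of an increasing sequence of Fr\'echet spaces, each of which is a topological subspace of the next one. The limit of the Euclidean spaces $\IR^n$ is denoted by $\IR^\infty$. According to Mankiewicz \cite{Man}, there are exactly three topological types of infinite-dimensional separable LF-spaces, represented by $l_2$, $\IR^\infty$ and $l_2\times\IR^\infty$. The third type is that of the space of test functions.

The first two types have intrinsic descriptions. Toru\'nczyk \cite{Tor81}, \cite{Tor85} proved that $l_2$ is the only Polish absolute retract $X$ such that all maps from Polish spaces to $X$ can be approximated by closed embeddings. Sakai \cite{Sak84} proved that $\IR^\infty$ is the only topological direct limit $X$ of finite-dimensional metrizable compacta such that embeddings into $X$ extend from closed subsets of such compacta to embeddings of the whole compacta.

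The third type is harder to describe because it is not sequential. The Polish analogue of Sakai's conditions was studied by Pentsak \cite{Pen}. It leads to the topological direct limit of the spaces $l_2^n$, which admits no topological group structure \cite{Ba98}. The closest earlier result is due to Banakh and Repov\v s \cite{BR12}. They showed that the uniform direct limit of a tower $(X_n)$ of topological copies of Hilbert spaces is homeomorphic to an LF-space if there are splittings $X_{n+1}\cong X_n\times C_n$ that agree with the uniformities and have suitable factors $C_n$. Their criterion was adapted to groups in \cite{BMRSY}. It requires the product structure to be given in advance. Our characterization assumes no splitting and no uniformity.

Polish spaces are the $G_\delta$-subsets of metrizable compacta. The following class will play their role.

\begin{definition} A space is an {\em LP-space} if it is homeomorphic to a $G_\delta$-subset of the topological direct limit of an increasing sequence of metrizable compacta. An LP-space $X$ is an {\em LP-AR} (an {\em LP-ANR}) if each map $B\to X$ defined on a closed subset $B$ of an LP-space $A$ extends to (a neighborhood of $B$ in) $A$.
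\end{definition}

By Lemma~\ref{l:LP}, the LP-spaces are exactly the topological copies of closed subsets of $l_2\times\IR^\infty$. A map is {\em perfect} if it is closed and has compact fibers. Our main result is the following.

\begin{theorem}\label{t:main} For a topological space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is homeomorphic to \textup{(}an open subspace of\textup{)} $l_2\times\IR^\infty$;
\item $X$ is an LP-space, and each closed embedding $B\to X$ of a closed subset $B$ of an LP-space $A$ extends to a perfect map of \textup{(}a closed neighborhood of $B$ in\textup{)} $A$ into $X$;
\item $X$ is an LP-AR \textup{(}an LP-ANR\textup{)}, and $X\times l_2\times\IR^\infty$ admits a perfect retraction onto $X\times\{0\}$;
\item $X$ is homeomorphic to a closed subset of $l_2\times\IR^\infty$ which is a perfect retract of \textup{(}one of its closed neighborhoods in\textup{)} $l_2\times\IR^\infty$.
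\end{enumerate}
\end{theorem}

Non-metrizable test spaces appear here for a reason. The next theorem shows that the topology of $l_2\times\IR^\infty$ is not determined by the maps it receives from metrizable spaces, even among LP-ARs.

\begin{theorem}\label{t:fake} There is an LP-AR $X$ which contains closed copies of $l_2$ and $\IR^\infty$, admits a continuous bijection $l_2\times\IR^\infty\to X$ with sequentially continuous inverse, and is homeomorphic to no open subspace of $l_2\times\IR^\infty$.
\end{theorem}

For groups this phenomenon disappears. Dobrowolski and Toru\'nczyk \cite{DT} proved that a Polish ANR-group which is not locally compact is an $l_2$-manifold. We obtain a non-metrizable counterpart. Completeness of groups always refers to the two-sided uniformity.

\begin{theorem}\label{t:group} A complete topological group is homeomorphic to \textup{(}an open subspace of\textup{)} $l_2\times\IR^\infty$ if and only if it is an LP-AR \textup{(}an LP-ANR\textup{)} containing closed topological copies of $l_2$ and $\IR^\infty$.
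\end{theorem}

Finally we extend the classification of Mankiewicz beyond strict limits. Let $F$ be a Hausdorff locally convex inductive limit of Fr\'echet spaces $F_0\subset F_1\subset\cdots$, where the inclusions are only assumed to be continuous. It is called {\em sequentially retractive} if each null sequence in $F$ is a null sequence in some $F_n$. Let $Q=[0,1]^\w$.

\begin{theorem}\label{t:lcs} Let $F$ be an infinite-dimensional separable locally convex space which is either
\begin{enumerate}
\item a sequentially retractive inductive limit of Fr\'echet spaces, or
\item the strong dual of a Fr\'echet space, with all bounded sets metrizable.
\end{enumerate}
Then $F$ is homeomorphic to $l_2$, $\IR^\infty$, $Q\times\IR^\infty$ or $l_2\times\IR^\infty$. The last case occurs if $F$ is neither metrizable nor $\sigma$-compact. Conversely, if the strong dual of a Fr\'echet space is homeomorphic to one of these four spaces, then its bounded sets are metrizable.
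\end{theorem}

For example, $\bigcup_{1\le q<p}l_q$ is homeomorphic to the space of test functions for each $p>1$. The case in which $F$ is a direct limit of compacta is due to Banakh \cite{Ba00}, and we use his result. Non-separable LF-spaces are not treated here.

To prove Theorem~\ref{t:main} we construct a relation with compact fibers between two given spaces, and then shrink it step by step to the graph of a homeomorphism. Section~\ref{s:rel} contains the necessary facts about relations. In Section~\ref{s:cor} we turn homotopy equivalences into relations with an exact lifting property. The telescope argument used there is in the spirit of Mather \cite{Ma} and Ferry \cite{Fe}. Section~\ref{s:pinch} carries out one shrinking step. In Section~\ref{s:main} we pass to the limit by a back-and-forth process, as in the theory of absorbing sets \cite{BM}. Theorems~\ref{t:group}, \ref{t:lcs} and \ref{t:fake} are proved in Sections~\ref{s:group}, \ref{s:lcs} and \ref{s:fake}, respectively.

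Maps are continuous. Spaces are Tychonov, except for the auxiliary spaces $Z$, $S$, $S_j$ and $S^+$ of Sections~\ref{s:cor} and \ref{s:pinch}, for which no separation axiom is needed.

\section{Proper relations and tame nets}\label{s:rel}

Let $\II=[0,1]$ and $\IH=[0,\infty)^\w$. Let $T$ and $\II^\infty$ be the sets of points of $\IR^\infty$ with all coordinates in $[0,\infty)$ and in $\II$, respectively. Their topology is both the box topology and the direct limit topology, and each compact subset of $\II^\infty$ lies in some cube $\II^k$. We work in the spaces
$$E=\IH\times T\quad\mbox{and}\quad\Lambda=\IH\times\II^\infty\subset E.$$
Both are homeomorphic to $l_2\times\IR^\infty$, by \cite{Tor81} and \cite{Sak84}. Denote the projections by $\pi:E\to\IH$ and $\tau=(\tau_n)_{n\in\w}:E\to T$. The order $\le$ and the continuous operations $x+y$, $|x-y|$, $x\vee y$, $x\wedge y$ are defined coordinatewise.

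Put $E_k=\{z\in E:\tau_n(z)=0\mbox{ for }n\ge k\}$. A set has {\em finite height} if it lies in some $E_k$. Fix a metric $d\le1$ on $E$ inducing the topology of coordinatewise convergence. Each $E_k$ is $d$-closed, and $d$ generates its topology. We put $d(z,\emptyset)=1$.

Since $E$ has a countable network, its subspaces are Lindel\"of, paracompact and perfectly normal. Also $E$ is stratifiable. So, by the theorem of Borges \cite{Bo}, each map from a closed subset of $E$ to a non-empty convex set in a locally convex space extends to $E$.

\begin{lemma}\label{l:LP} Each closed or open subset of $E$ is an LP-space. Each LP-space admits a closed embedding into $\Lambda$.
\end{lemma}

\begin{proof} The first statement holds because $E$ is a $G_\delta$-set in $[0,\infty]^\w\times T$. Let $K$ be the direct limit of metrizable compacta $K_n$. Tietze's theorem yields an injective map $K\to Q$ and maps $\rho_n:K\to\II$ with $\rho_n^{-1}(0)=K_n$. Together they define an injective map into the $k$-space $Q\times\II^\infty$ under which compact sets have compact preimages. This is a closed embedding. A $G_\delta$-subset of $K$ has the form $\bigcap_j\{g_j>0\}$ with continuous $g_j$, and we add the functions $1/g_j$ as further coordinates in $\IH$.
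\end{proof}

By a {\em net} we shall always mean a family indexed by a set with a given ultrafilter. Limits and the word ``eventually'' refer to this ultrafilter, so all nets in compact spaces converge. A net $(z_i)$ in $E$ is {\em tame} if there is $k\in\w$ such that for any sequence $(\e_n)$ of positive numbers, eventually $\tau_n(z_i)<\e_n$ for all $n\ge k$. The description of the box topology gives the following facts.
\begin{enumerate}
\item[(N1)] A net converges to $z\in E$ if and only if it is tame and $d$-converges to $z$. A net $(z_i)$ in $\Lambda$ is tame if and only if $(\tau z_i)$ converges.
\item[(N2)] If $0\le z_i\le w_i+w_i'$ and the nets $(w_i)$, $(w_i')$ are convergent (tame), then $(z_i)$ is convergent (tame).
\item[(N3)] A set has finite height if and only if all nets in it are tame.
\end{enumerate}
For (N3), note that a sequence of points $z_n\notin E_n$ is tame for no free ultrafilter.

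\begin{lemma}\label{l:ext} Each closed embedding $h:A\to E$ of a closed set $A\subset E$ extends to a perfect map $\tilde h:E\to E$. If $A$ and $h(A)$ have finite height, we can require that $\tau_n\tilde h=\tau_n$ for all large $n$.
\end{lemma}

\begin{proof} Extend $h$ and $h^{-1}$ to maps $f,g:E\to E$, with values in some $E_k$ in the second case. Put $\tilde h(z)=f(z)+|z-gf(z)|$. Then $f(z)\le\tilde h(z)$ and $z\le gf(z)+\tilde h(z)$. By (N2), a net converges whenever its image under $\tilde h$ does. This means that $\tilde h$ is perfect.
\end{proof}

A relation $R\subset X\times Y$ is {\em proper over $X$} if for each net $(x_i,y_i)$ in $R$ the convergence of $(x_i)$ in $X$ implies that of $(y_i)$ in $Y$. It is {\em proper} if it is proper over both $X$ and $Y$. We identify functions with their graphs. Then the perfect maps are exactly the functions which are closed proper relations.

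Properness over $X$ means that for each $x\in X$ and each open cover of $Y$, finitely many members of the cover contain $R(U)$ in their union, for some open $U\ni x$. Since $\overline R(U)\subset\overline{R(U)}$ and $Y$ is regular, {\em properness over $X$ passes to the closure}. If $R$ is closed and proper over $X$, then $R(K)$ is compact for compact $K\subset X$, and $\{x:R(x)\subset V\}$ is open for open $V\subset Y$.

\begin{lemma}\label{l:maj} Let $A$ be a closed subset of a perfectly normal space $X$, and let $R\subset X\times Y$ be closed and proper over $X$. If a map $\psi:X\times Y\to\II$ vanishes on $R\cap(A\times Y)$, then there is a map $\eta:X\to[0,\infty)$ such that $\eta|A=0$ and $\psi(x,y)<\eta(x)$ for all $(x,y)\in R$ with $x\notin A$. If $(X,A)=(\II^\infty,\II^k)$, we can require that $\eta(x\vee x')\le\eta(x)+\eta(x')$.
\end{lemma}

\begin{proof} For $j\in\w$ the set of those $x$ for which $\psi(x,y)\ge2^{-j}$ for some $y\in R(x)$ is closed and misses $A$. Choose $\eta_j:X\to\II$ equal to $1$ on this set, with $\eta_j^{-1}(0)=A$, and put $\eta=\sum_j2^{1-j}\eta_j$. In the last case we can take $\eta_j(x)=\min\{1,\max_{n\ge k}x_n/\e_n\}$ for suitable $\e_n>0$ depending on $j$.
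\end{proof}

The next lemma uses a standard argument with dominating families of sequences.

\begin{lemma}\label{l:tame} Let $X,Y\subset E$, and let $R\subset X\times Y$ be closed and proper over $X$. Each $x\in X$ has a neighborhood $W$ such that for any net $(x_i,y_i)$ in $R\cap(W\times Y)$ the tameness of $(x_i)$ implies that of $(y_i)$. If $R$ is proper, we can require the converse implication too.
\end{lemma}

\begin{proof} Choose $k$ such that $E_k$ contains $x$ and the compact set $R(x)$. Let $(O_j)_{j\in\IN}$ be a neighborhood base at $x$ in $E_k$. For $c\in\IN^\w$ let $W_c$ consist of the points $z\in X$ whose projection to $E_k$ lies in $O_{c(0)}$ and which satisfy $\tau_{k+n}(z)<1/c(n+1)$ for all $n\in\w$. These sets form a base at $x$. So for each $a\in\IN^\w$ there is $c_a\in\IN^\w$ such that
$$\tau_n(y)<1/a(n)\quad\mbox{for all $n\ge k$ and $y\in R(W_{c_a})$.}$$

Call $\mathcal D\subset\IN^\w$ {\em dominating} if each sequence is majorized at almost all places by a member of $\mathcal D$. Diagonalization shows two things. If a countable union is dominating, then so is one of its terms. If $\mathcal D$ is dominating, then there is a single $m$ such that each sequence is majorized on $[m,\infty)$ by a member of $\mathcal D$. By the first fact we can choose $c\in\IN^\w$ inductively so that all sets $\mathcal D_j=\{a:c_a|j=c|j\}$ are dominating. Put $W=W_c$.

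If $(x_i)$ is a tame net in $W$, then there is $j$ such that for every $a\in\mathcal D_j$ the net is eventually in $W_{c_a}$. The second fact, applied to $\mathcal D_j$, shows that $(y_i)$ is tame.

If $R$ is proper, cover $R(x)$ by finitely many open sets given by the first statement for $R^{-1}$, and shrink $W$ until they cover $R(W)$.
\end{proof}

\section{Correspondences}\label{s:cor}

Following Dold \cite{Do}, we call a map $p:S\to X$ {\em shrinkable} if it has a section $s$ such that $sp$ is homotopic to $\id_S$ by a homotopy preserving the fibers of $p$. Compositions and pullbacks of shrinkable maps are shrinkable.

\begin{definition} A {\em correspondence} between spaces $X$ and $Y$ is a pair of shrinkable maps $p:S\to X$ and $q:S\to Y$. Its {\em support} is the relation $\{(p(z),q(z)):z\in S\}$.
\end{definition}

Correspondences are composed by taking pullbacks. The support of the composition is the composition of the supports.

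\begin{lemma}\label{l:tel} Let $f:X\to Y$ and $g:Y\to X$ be maps, and let $\Phi:\id_X\simeq gf$ and $\Psi:\id_Y\simeq fg$ be homotopies. Let $D$ be the smallest symmetric relation on $X\sqcup Y$ containing all pairs $(x,fx)$, $(y,gy)$, $(x,\Phi_ux)$, $(y,\Psi_uy)$. Then some correspondence between $X$ and $Y$ has its support in the sixfold composition $D^6$.
\end{lemma}

\begin{proof} Let $Z=(X\times\II)\cup_fY$ be the mapping cylinder, $s:X\to Z$ the map $x\mapsto(x,0)$, and $c:Z\to Y$ the collapse, which is shrinkable. Define $k:Z\to X$ by $k(x,u)=\Phi_ux$ and $k|Y=g$. Then $ks=\id_X$. Sliding along the cylinder and using $\Psi$, we obtain a homotopy
$$L:\ \id_Z\simeq c\simeq fgc\simeq sgc=skc\simeq sk.$$
Assign to a point $(x,u)\in Z$ with $u<1$ the label $x$, and to $y\in Y$ the label $y$. The labels of $z$ and $L_az$ are $D^2$-related. The label of $z$ is $D$-related to both $kz$ and $cz$.

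Consider the triangle $\Delta=\{(a,b):0\le a\le b\le1\}$. Let $S$ be the quotient of $Z\times\Delta\times\w$ by the identifications
$$(z,(a,a),n)\sim(L_az,(0,1),n+1).$$
Let $V_0$ be the union of the sides $a=b$ and $a=0$, and $V_1$ the union of the sides $a=b$ and $b=1$. For $j=0,1$ retract $\Delta$ onto $V_j$ along segments parallel to the median from the corner of $V_j$. The linear homotopy from the identity to this retraction preserves its fibers and fixes all points involved in the identifications. We thus get a shrinkable map of $S$ onto the mapping telescope $S_j$ of the sequence $Z\xrightarrow{L_j}Z\xrightarrow{L_j}\cdots$. We write points of the telescopes as $(z,t)$ with $t\ge0$.

The projection $S_0=Z\times[0,\infty)\to Z$ is shrinkable. Since $kL_1=k$, the formula $(z,t)\mapsto kz$ defines a map $S_1\to X$, which has the section $x\mapsto(sx,0)$. This map is shrinkable too. Indeed, moving one unit forward along the telescope takes $(z,t)$ to $(skz,t+1)$. Since $L_1s=s$, the telescope contains the ray $\{skz\}\times[0,\infty)$, along which we move back to $(skz,0)$. Both deformations preserve the fibers.

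Therefore $S\to S_1\to X$ and $S\to S_0\to Z\to Y$ form a correspondence. Its support consists of pairs of the form $(kL_bz,cL_az)$, and these lie in $D^6$.
\end{proof}

\section{Pinching admissible relations}\label{s:pinch}

In this section $X$ and $Y$ are closed subsets of $\Lambda$, and each of them is a perfect retract of a closed neighborhood in $E$. For both spaces we denote the neighborhood by $N$ and the perfect retraction by $r$.

If $(W_j)_{j\in\w}$ is an open cover with a subordinate partition of unity $(\lambda_j)$, then the map $\beta=\sum_jj\lambda_j$ has the property that each point $x$ lies in some $W_j$ with $j\le\beta(x)$. So Lemma~\ref{l:tame}, applied to $r^{-1}$, gives a map $\beta:X\to[0,\infty)$ such that
\begin{equation}\label{e:r}
\mbox{if $\beta(rz_i)$ is bounded, then $(z_i)$ is tame if and only if $(rz_i)$ is tame.}
\end{equation}
Any larger map has the same property. Fix such maps on $X$ and on $Y$, both denoted by $\beta$.

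A relation $R\subset X\times Y$ is {\em admissible} if it is proper and, for each net $(x_i,y_i)$ in $R$ with bounded $\beta(x_i)$ and $\beta(y_i)$, the net $(x_i)$ is tame if and only if $(y_i)$ is tame. The same definition applies to relations on $X$ and on $Y$. By (N1), the second condition says that for each $c>0$ the image of $R\cap(\{\beta<c\}\times\{\beta<c\})$ under $\tau\times\tau$ is a proper relation on $\II^\infty$. Hence the closure of an admissible relation is admissible.

\begin{definition} Let $h:A\to B$ be a homeomorphism between closed sets $A\subset X$ and $B\subset Y$ of finite height. A relation $R\subset X\times Y$ is {\em pinched along $h$} if it is closed and admissible,
$$R\cap(A\times Y)=h=R\cap(X\times B),$$
and $R$ contains the support of a correspondence between $X\setminus A$ and $Y\setminus B$.
\end{definition}

To enlarge $h$ we need a supply of embeddings, which we obtain by Toru\'nczyk's Baire category method. We use the following facts about a Polish space $C$ and a separable $l_2$-manifold $M$, see \cite{Tor81}, \cite{Tor85} and \cite[Ch.~2]{Chi}. Approximation always refers to arbitrary open covers of $M$.
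\begin{itemize}
\item The maps $C\to M$ form a Baire space in the limitation topology, and the closed embeddings form a dense $G_\delta$-set in it.
\item The maps whose images have $\sigma$-compact closures are dense.
\item Each closed $\sigma$-compact set $K\subset M$ is a strong $Z$-set. That is, $\id_M$ can be approximated by maps $\theta$ with $\overline{\theta(M)}\cap K=\emptyset$.
\end{itemize}

\begin{lemma}\label{l:emb} Let $Y^\circ\subset Y$ be open, $\Omega$ be a neighborhood of the diagonal of $Y^\circ$, and $f:C\to Y^\circ\cap E_m$ be a map of a Polish space. Then there is a map $\varphi:C\to N\cap E_m$ such that $r\varphi$ is a closed embedding into $Y^\circ$ and $(fc,r\varphi c)\in\Omega$ for all $c\in C$.
\end{lemma}

\begin{proof} The set $M=E_m\cap r^{-1}(Y^\circ)\cap\operatorname{int}N$ is open in $E_m\cong l_2$. Choose a closed neighborhood $N_0\subset\operatorname{int}N$ of $Y$ in $E$. Then $r:M\cap N_0\to Y^\circ$ is perfect. Let $\mathcal O$ be an open neighborhood of $f$ in the space of maps $C\to M$ such that all $\varphi\in\mathcal O$ satisfy $\varphi(C)\subset N_0$ and $(fc,r\varphi c)\in\Omega$.

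Given disjoint closed sets $C_0,C_1\subset C$, consider the maps $\varphi\in\mathcal O$ for which the closed sets $r(\overline{\varphi C_0})$ and $r(\overline{\varphi C_1})$ are disjoint (closures are taken in $M$). They form an open set, because $Y^\circ$ is normal. To see that this set is dense in $\mathcal O$, take $\varphi\in\mathcal O$ with $\sigma$-compact $\overline{\varphi C}$. The set $K=M\cap r^{-1}r(\overline{\varphi C})$ is closed in $M$ and $\sigma$-compact. Choose $\theta$ as above, close to $\id_M$, and a map $\chi:C\to\II$ with $\chi|C_0=0$ and $\chi|C_1=1$. Then $(1-\chi)\varphi+\chi\,\theta\varphi$ is the required approximation.

Countably many pairs $(C_0,C_1)$ separate the points of $C$. So there is a closed embedding $\varphi\in\mathcal O$ for which the perfect map $r\varphi:C\to Y^\circ$ is injective.
\end{proof}

The following lemma is the main step in the proof of Theorem~\ref{t:main}.

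\begin{lemma}\label{l:pinch} Let $R$ be pinched along $h:A\to B$, and let $G$ be an open neighborhood of $R\setminus h$ in $(X\setminus A)\times(Y\setminus B)$. Let $P\subset X$ be a closed set of finite height such that $\beta$ is bounded on $P$ and on $R(P)$. Then there is a relation $R'\subset G\cup h$ pinched along an extension $h':A\cup P\to B'$ of $h$.
\end{lemma}

\begin{proof} Put $X^\circ=X\setminus A$, $Y^\circ=Y\setminus B$, $R^\circ=R\setminus h$ and $C=P\setminus A$. Choose symmetric neighborhoods $\Omega_X$, $\Omega_Y$ of the diagonals of $X^\circ$, $Y^\circ$ such that
\begin{enumerate}
\item[(a)] the closure of $\Omega_Y\circ R^\circ\circ\Omega_X$ in $X^\circ\times Y^\circ$ lies in $G$;
\item[(b)] $|\beta x-\beta x'|<1$ and $d(x,x')<d(x,A)$ for $(x,x')\in\Omega_X$, and likewise for $\Omega_Y$ and $B$.
\end{enumerate}
To get (a), take an open set $G'\supset R^\circ$ whose closure in $X^\circ\times Y^\circ$ lies in $G$. The relation $R^\circ$ is closed and proper in $X^\circ\times Y^\circ$. Hence there are a locally finite closed cover $(K_\alpha)$ of $X^\circ$ and open sets $U_\alpha\supset K_\alpha$, $V_\alpha\supset R(K_\alpha)$ with $U_\alpha\times V_\alpha\subset G'$, and the sets $R(K_\alpha)$ form a locally finite closed family in $Y^\circ$. It suffices to require that $\Omega_X(K_\alpha)\subset U_\alpha$ and $\Omega_Y(R(K_\alpha))\subset V_\alpha$ for all $\alpha$.

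For nearby points of $X$, or of $Y$, write $[x,x']_u=r((1-u)x+ux')$. The {\em hull} of a relation $D$ on $X^\circ$ is $\{(x,[x,x']_u):(x,x')\in D,\ u\in\II\}$. Regard relations on $X^\circ$ as relations on $X$. As long as we stay inside $\Omega_X$, admissibility is preserved by four operations: union of two relations, inversion, composition and hull. For composition this follows from the bound on $\beta$ in (b). For the hull, put $z_i=(1-u_i)x_i+u_ix_i'$. Then $z_i\le x_i+x_i'$, and eventually $x_i\le2z_i$ or eventually $x_i'\le2z_i$. It remains to apply (N2), (\ref{e:r}) and the perfectness of $r$.

We now fix a much smaller open symmetric neighborhood $\Omega_X'$ of the diagonal of $X^\circ$. An admissible relation contained in $\Omega'_X$ is called {\em basic}. A relation is called {\em small} if it is contained in one obtained from basic relations by a bounded number of the four operations. The bound is an absolute constant, namely the number of operations performed in the rest of this proof. The neighborhoods of the diagonal of a paracompact space form a uniformity, and $[x,x]_u=x$. Hence $\Omega'_X$ can be chosen in advance so that {\em all small relations are admissible and lie in $\Omega_X$}. We do the same for $Y^\circ$. By (b),
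\begin{enumerate}
\item[(c)] if $(x_i,x_i')$ is a net in a small relation and $a\in A$, then $x_i\to a$ if and only if $x_i'\to a$; consequently, $(x_i)$ converges in $X^\circ$ if and only if $(x'_i)$ does. The same holds in $Y$.
\end{enumerate}

Let $p:S\to X^\circ$, $q:S\to Y^\circ$ be a correspondence with support in $R$, and let $s$, $s'$ be the sections witnessing that $p$, $q$ are shrinkable. Define $f:X\to Y$ by $f|A=h$ and $f|X^\circ=qs$. Since $f\subset R$ and $R$ is pinched along $h$, the function $f$ is continuous, perfect and admissible.

\begin{claim}\label{c:1} The map $h$ extends to a closed embedding $h':A\cup P\to Y$ whose image $B'$ has finite height and which satisfies $(fc,h'c)\in\Omega'_Y$ for $c\in C$.
\end{claim}

\begin{proof} By (N3), $f(P)$ has finite height. Apply Lemma~\ref{l:emb} to $f|C$ and $\Omega_Y'$, and put $h'|C=r\varphi$. The function $\beta$ is bounded on $h'(C)$, so $B'$ has finite height by (\ref{e:r}) and (N3). Thus all convergence can be checked in the metric $d$. By (b),
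$$d(fc,h'c)<\min\{d(fc,B),d(h'c,B)\}\quad\mbox{for $c\in C$.}$$
Hence $h'$ is continuous at the points of $A$. Also, if $h'c_i\to b\in B$, then $fc_i\to b$ and so $(c_i)$ converges. Therefore the injective map $h'$ is perfect.
\end{proof}

Extend $h'$ and its inverse to self-maps of $E$ by the second part of Lemma~\ref{l:ext}, and compose the extensions with the retractions $r$. We obtain a map $f'$ from a neighborhood $O\subset X^\circ$ of $C$ to $Y^\circ$, and a map $g$ from a neighborhood $O'\subset Y^\circ$ of $h'(C)$ to $X^\circ$. Take $O$ and $O'$ so thin that $\beta$ is bounded on them and on their images. Then $f'$ and $g$ are admissible relations between $X$ and $Y$. After shrinking $O$ and $O'$ once more, the relations
$$\{(fx,f'x):x\in O\}\quad\mbox{and}\quad\{(y,fgy):y\in O'\}$$
are basic. Choose $\chi:X^\circ\to\II$ with support in $O$ and $\chi|C=1$. Define $F_u:X^\circ\to Y^\circ$ by $F_ux=[fx,f'x]_{u\chi(x)}$ for $x\in O$, and by $F_ux=fx$ elsewhere.

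Let $S^+$ be obtained from $S$ by attaching $X^\circ\times\II$ along $(x,0)\sim s(x)$. Extend $p$ and $q$ to $S^+$ by
$$p(x,u)=x,\qquad q(x,u)=F_ux.$$
We identify $C$ with $C\times\{1\}\subset S^+$ and with $h'(C)\subset Y^\circ$. Then $p$ and $q$ are the identity on $C$. Define a homotopy $\xi$ of $S^+$ by $\xi_t(x,u)=(x,(1-t)u)$ and $\xi_t|S=\id$.

The next two claims concern $q:S^+\to Y^\circ$. They hold for $p:S^+\to X^\circ$ with the same proofs, in which $s'$ is replaced by $s$ and $f$, $F_u$, $g$ by identity maps. The {\em shadow} of a point $z\in S^+$ is $q(z)$, and a point of $Y^\circ$ is its own shadow. A map or a family of maps $\varphi_u$ between subsets of these two spaces is called {\em small} if the shadows of $z$ and $\varphi_uz$, for all $z$ and $u$, are related by one small relation. In particular, $\xi$ is small.

\begin{claim}\label{c:2} There is a small map $\sigma:Y^\circ\to S^+$, equal to the identity on $C$, such that $q\sigma$ and $\sigma q$ are joined to the identity maps by small homotopies fixing $C$.
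\end{claim}

\begin{proof} Since $q|S$ is shrinkable, we have a small homotopy $\id\simeq\xi_1\simeq s'q\xi_1\simeq s'q$ of $S^+$. For $y\in O'$ it joins the point $(gy,1)$ to $s'F_1gy$, and the path $s'[F_1gy,y]_u$ continues to $s'y$. Cut off the resulting small homotopy inside $O'$ by a Urysohn function. We get a map $\sigma$ which is joined to $s'$ by a small homotopy and satisfies $\sigma y=(gy,1)$ near $C$. Then $[y,q\sigma y]_u$ is the first required homotopy.

We also have a small homotopy $\Phi:\id\simeq s'q\simeq\sigma q$, but it need not fix $C$. On a neighborhood $V\subset X^\circ\times(\frac12,1]$ of $C$ there is a second homotopy from $\id$ to $\sigma q$, namely
$$\Phi'_t(x,u)=\big([x,gF_ux]_t,\ (1-t)u+t\big).$$
It fixes $C$, so for thin $V$ its relation of shadows lies in $\Omega_Y'$. This relation is admissible, because it is built from the admissible relations $f$, $f'$, $g$ by our four operations, on sets where $\beta$ is bounded. Thus $\Phi'$ is small.

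For $z\in V$ let $\alpha$ be one of the paths $\Phi(z)$ and $\Phi'(z)$ from $z$ to $\sigma qz$. The square $(t,u)\mapsto\Phi_t\alpha(u)$ deforms $\alpha$, with fixed ends, to the concatenation $\Phi(z)*\sigma q\alpha*\Phi(\sigma qz)^{-1}$. The middle terms for the two choices of $\alpha$ are joined, with fixed ends, by $\sigma[q\Phi_uz,q\Phi'_uz]_w$, $w\in\II$. We obtain a small continuous family $\Phi^w$, $w\in\II$, of homotopies from $\id$ to $\sigma q$ on $V$, with $\Phi^0=\Phi$ and $\Phi^1=\Phi'$. Take a map $w:S^+\to\II$ with support in $V$ and $w|C=1$. The second required homotopy is $\Phi^{w(z)}(z)$ on $V$ and $\Phi(z)$ elsewhere.
\end{proof}

A relation between two of the spaces $X^\circ$, $S^+$, $Y^\circ$ (possibly equal) is called {\em strict} if for each net $(z_i,z_i')$ in it and each $c\in C$ we have $z_i\to c$ if and only if $z'_i\to c$. Strictness is preserved by finite unions, inversion and composition. A map or homotopy $\varphi_u$ is {\em strict} if the relation $\{(z,\varphi_uz)\}$ is strict. In this case it sends the complement of $C$ into the complement of $C$.

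\begin{claim}\label{c:3} There is a homotopy equivalence between $S^+$ and $Y^\circ$ whose two maps and two homotopies are small and strict.
\end{claim}

\begin{proof} The homotopy $\xi$ of $S^+$ has the property
\begin{equation}\label{e:push}
\mbox{if $\xi_{t_i}z_i\to c\in C$, then $t_i\to0$ and $z_i\to c$.}
\end{equation}
We construct a small homotopy of $Y^\circ$ with the same property. By (\ref{e:r}) and (N3), the preimage of $C\subset Y$ under $r$ lies in some $E_n$. Let $e_n\in T$ be the unit vector with $\tau_n(e_n)=1$, and put
$$\xi_ty=r(y+t\e(y)e_n).$$
Here the map $\e:Y^\circ\to(0,1]$ is chosen so small that $\xi_ty$ is defined and $(y,\xi_ty)\in\Omega'_Y$. These pairs then form a basic relation. If $\xi_{t_i}y_i\to c\in C$, then $y_i+t_i\e(y_i)e_n$ converges to a point of $r^{-1}(c)\subset E_n$. Hence $t_i\e(y_i)\to0$, so $y_i\to c$ and $t_i\to0$. This proves (\ref{e:push}).

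On $X^\circ$ and $Y^\circ$ fix $\II$-valued maps $\delta$ with zero set $C$. On $S^+$ put $\delta(x,u)=1-u+u\delta(x)$ and $\delta|S=1$. For a small map or homotopy $\varphi_u$ fixing $C$ let
$$\varphi^*_uz=\xi_{\delta(z)}\varphi_uz.$$
We show that $\varphi_u^*$ is strict. If $z_i\to c$, then $\varphi^*_{u_i}z_i\to c$ by continuity. Conversely, let $\varphi^*_{u_i}z_i\to c$. By (\ref{e:push}), $\delta(z_i)\to0$ and $\varphi_{u_i}z_i\to c$. By (c), the shadows of the points $z_i$ converge in $Y^\circ$. If $z_i\in Y^\circ$, it follows that $(z_i)$ converges to a point of $C$. If $z_i\in S^+$, then eventually $z_i=(x_i,u_i')$ with $u_i'\to1$ and $\delta(x_i)\to0$. By (c) again, $(fx_i)$ converges in $Y^\circ$, so $(x_i)$ converges in $X^\circ$. Thus $(z_i)$ converges to a point of $C$ in this case too. In both cases the limit is $c$, by continuity.

If a small homotopy $\varphi_u$ fixing $C$ has strict ends, we replace it by $\varphi_0\simeq\varphi_0^*\simeq\varphi_1^*\simeq\varphi_1$. The outer parts are given by $\xi_{u\delta(z)}\varphi_jz$ for $j=0,1$, and they are strict by (\ref{e:push}). So the new homotopy is small and strict. Now take the strict maps $q^*$ and $\sigma^*$. By Claim~\ref{c:2}, their two compositions are joined to the identities by small homotopies fixing $C$, to which we apply this replacement.
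\end{proof}

Remove $C$ from the three spaces. Apply Lemma~\ref{l:tel} to the equivalence of Claim~\ref{c:3} and to its analogue for $X^\circ$, and compose the two resulting correspondences. We get a correspondence between $X\setminus(A\cup P)$ and $Y\setminus B'$ whose support $R''$ is strict. For each $(x,y)\in R''$ there is $z\in S^+$ such that $(x,pz)$ and $(qz,y)$ lie in fixed small relations. Since $(pz,q\xi_1z)\in R^\circ$ and $\xi$ is small, we conclude that
$$R''\subset D_Y\circ R^\circ\circ D_X$$
for some small relations $D_X$ and $D_Y$.

It follows that $R'=\overline{R''}\cup h'$ is admissible. Let $(x,y)\in\overline{R''}$. If $x\in A$ or $y\in B$, then $(x,y)\in h$, by (c) and because $R$ is pinched along $h$. If $x\in C$ or $y\in h'(C)$, then $(x,y)\in h'$ by strictness. So $R'$ is pinched along $h'$. Finally, $R'\subset G\cup h$ by (a).
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

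We need one more lemma and a uniqueness theorem.

\begin{lemma}\label{l:c} Let $U\subset E$ be open and $\Omega$ be a neighborhood of the diagonal of $U$. There is a map $c:U\times\Lambda\to E$ such that $c(x,0)=0$, $(x,x+c(x,v))\in\Omega$, and a net $(v_i)$ converges whenever $(x_i)$ converges in $U$ and $(c(x_i,v_i))$ converges.
\end{lemma}

\begin{proof} Cover $U$ by open convex sets whose squares lie in $\Omega$, and take an open star-refinement $\mathcal V$ of this cover. Shifting the coordinates of $\IH$ far to the right and multiplying those of $T$ by small positive constants, we get closed embeddings $\Lambda\to E$ which fix $0$ and have images in any given neighborhood of $0$. So there are an open cover $(O_\alpha)$ of $U$ and such embeddings $c_\alpha$ for which each set $O_\alpha+c_\alpha(\Lambda)$ lies in a member of $\mathcal V$. Put $c(x,v)=\sum_\alpha\lambda_\alpha(x)c_\alpha(v)$ for a subordinate locally finite partition of unity $(\lambda_\alpha)$. The last property follows from (N2).
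\end{proof}

\begin{theorem}\label{t:uniq} Let $X,Y\subset\Lambda$ be closed sets which are perfect retracts of closed neighborhoods in $E$. If $X$ and $Y$ are homotopy equivalent, then they are homeomorphic.
\end{theorem}

\begin{proof} Apply Lemma~\ref{l:c} to $U=\operatorname{int}N$. By (N2), the formula $e(x,v)=r(x+c(x,v))$ defines a perfect map $e:X\times\Lambda\to X$ with $e(x,0)=x$, and similarly for $Y$. Any map $f:X\to Y$ is homotopic to the perfect map $x\mapsto e(fx,x)$. A homotopy $k_u$ between perfect maps can be replaced by the concatenation of the perfect homotopies $e(k_0x,ux)$, $e(k_ux,x)$ and $e(k_1x,(1-u)x)$. So there is a homotopy equivalence between $X$ and $Y$ whose maps and homotopies are perfect. Lemma~\ref{l:tel} gives a correspondence with proper support. Let $R_0$ be the closure of this support.

By Lemma~\ref{l:tame} we can choose the functions $\beta$ of Section~\ref{s:pinch} so large that $R_0$ is admissible. Then $R_0$ is pinched along the empty map $h_0$. Since $R_0$ is proper, there are maps $\beta^*\ge\beta$ on $X$ and on $Y$ such that $R_0$ lies in the open set
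$$G_0=\{(x,y):\beta(y)<\beta^*(x)\mbox{ and }\beta(x)<\beta^*(y)\}.$$

Suppose that $R_{n-1}\subset G_0$ is pinched along $h_{n-1}:A_{n-1}\to B_{n-1}$, and that $G_{n-1}\subset G_0$ is an open neighborhood of $R_{n-1}\setminus h_{n-1}$ in $(X\setminus A_{n-1})\times(Y\setminus B_{n-1})$. Apply Lemma~\ref{l:pinch} twice, the second time with $X$ and $Y$ interchanged. We get a relation $R_n\subset G_{n-1}\cup h_{n-1}$ pinched along an extension $h_n:A_n\to B_n$ of $h_{n-1}$ such that
$$A_n\supset\{x\in X\cap E_n:\beta^*(x)\le n\},\qquad B_n\supset\{y\in Y\cap E_n:\beta^*(y)\le n\}.$$

We record two estimates. Extend $h_n$ to a map $\tilde h_n:X\to E$. By Lemma~\ref{l:maj} there is a map $\eta_n:X\to[0,\infty)$ vanishing on $A_n$ such that
\begin{equation}\label{e:1}
d(y,\tilde h_nx)\le\eta_n(x)
\end{equation}
on $R_n$. Next, the closure of $\{(\tau x,\tau y):(x,y)\in R_n,\ \beta^*(x)\le n\}$ is a proper relation on $\II^\infty$. It takes $\II^n$ into some cube $\II^{m_n}$, and we can assume that $m_n>m_{n-1}$, where $m_0=0$. By Lemma~\ref{l:maj} there is a map $\gamma_n:\II^\infty\to[0,\infty)$ vanishing on $\II^n$ such that on $R_n$ we have
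\begin{equation}\label{e:2}
\max_{l\ge m_n}\tau_l(y)\le\gamma_n(\tau x)\quad\mbox{whenever }\beta^*(x)\le n.
\end{equation}
On $R_n\setminus h_n$ both inequalities are strict. For (\ref{e:2}) this is because $x\notin A_n$ and $\beta^*(x)\le n$ imply $\tau x\notin\II^n$. There are two analogous estimates with $X$ and $Y$ interchanged. Let $G_n$ consist of the pairs in $G_{n-1}\cap((X\setminus A_n)\times(Y\setminus B_n))$ that satisfy all four estimates strictly. This is an open neighborhood of $R_n\setminus h_n$, and the inductive step is complete.

The union $h=\bigcup_nh_n$ is a bijection of $X$ onto $Y$, and $h\subset G_n\cup h_n$ for each $n$. So (\ref{e:1}) and (\ref{e:2}) hold for $y=h(x)$ and all $n\ge1$. Let $x_i\to x$ in $X$, and choose $k$ with $x\in E_k$ and $\beta^*(x)<k$. Then $x\in A_k$, and (\ref{e:1}) gives $d(hx_i,hx)\to0$. Given positive numbers $\e_l$, consider the set
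$$\{t\in\II^\infty:\gamma_n(t)<\min_{l<m_{n+1}}\e_l\mbox{ for all }n\ge k\}.$$
It contains $\tau x$. It is open, since on each cube only finitely many of the conditions are non-trivial. Hence it eventually contains $\tau x_i$, and (\ref{e:2}) shows that eventually $\tau_l(hx_i)<\e_l$ for all $l\ge m_k$. Thus $(hx_i)$ is tame, and $hx_i\to hx$ by (N1). So $h$ is continuous, and by symmetry so is $h^{-1}$.
\end{proof}

Now we prove Theorem~\ref{t:main}. By homogeneity, the pointed space $(l_2\times\IR^\infty,0)$ can be replaced by $(E,0)$ or by $(\Lambda,0)$.

$(1)\Ra(3)$. Let $X\subset E$ be open. By Lemma~\ref{l:LP} and the theorem of Borges, $X$ is an LP-ANR, and an LP-AR if $X=E$. Choose $\delta:E\to\II$ with zero set $E\setminus X$, and apply Lemma~\ref{l:c} to $U=X$ and $\Omega=\{(x,x')\in X^2:\delta(x')<2\delta(x)\}$. If $x_i+c(x_i,v_i)$ converges in $X$, then both summands converge in $E$, and the limit of $(x_i)$ lies in $X$ by the choice of $\Omega$. So $(x,v)\mapsto x+c(x,v)$ is a perfect retraction.

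$(3)\Ra(4)$. Embed $X$ as a closed subset of $E$. Take a retraction $r_0$ of (a closed neighborhood of $X$ in) $E$ onto $X$, and a perfect map $e:X\times E\to X$ with $e(x,0)=x$. By (N2), the retraction $z\mapsto e(r_0z,|z-r_0z|)$ is perfect.

$(4)\Ra(2)$. Embed $A$ as a closed subset of $E$, extend the given embedding by Lemma~\ref{l:ext}, and compose with the perfect retraction.

$(2)\Ra(1)$. Embed $X$ as a closed subset of $\Lambda$. By (2), it is a perfect retract of (a closed neighborhood in) $E$. In the global case $X$ is contractible, and we put $Y=E$. In the neighborhood case $X$ is a retract of an open subset of $E$. By the theorem of Mine and Sakai \cite{MS}, this subset is homeomorphic to the product of a separable $l_2$-manifold and $\IR^\infty$. So $X$ is dominated by a countable CW-complex. By \cite{Mi}, it is homotopy equivalent to a countable locally finite polyhedron $K$. Since $K\times l_2$ embeds openly into $l_2$, see \cite{BP}, the space $Y=K\times l_2\times\IR^\infty$ embeds openly into $E$.

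In both cases $Y$ is homotopy equivalent to $X$ and satisfies (1), hence (2). So a closed copy of $Y$ in $\Lambda$ is a perfect retract of a closed neighborhood in $E$. Theorem~\ref{t:uniq} shows that $X$ is homeomorphic to $Y$. \qed

\section{Perfect retractions in topological groups}\label{s:group}

Each non-empty open subset of $E$ contains a closed copy of $\Lambda$. Together with Theorem~\ref{t:main}, this proves the ``only if'' part of Theorem~\ref{t:group}. The ``if'' part is contained in the following proposition.

\begin{proposition}\label{p:group} Let a topological group $G$ be an LP-AR \textup{(}an LP-ANR\textup{)}. Assume that there are a perfect map $a:\II^\infty\to G$ and a complete subset $L\subset G$ homeomorphic to $l_2$. Then $G$ is homeomorphic to \textup{(}an open subspace of\textup{)} $l_2\times\IR^\infty$.
\end{proposition}

\begin{proof} We regard $G$ as a closed subset of $\Lambda$, with a retraction $r_0:N\to G$ of a closed neighborhood in $E$. After translations, $a(0)=1\in L$. Identify $(L,1)$ with $(l_2,0)$, and let $L_k\subset L$ be the closed ball of radius $1/k$. It is complete and not compact. Hence $L_k\cup L_k^{-1}$ is not totally bounded in the right uniformity.

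\begin{claim}\label{c:gamma} There are an open neighborhood $\Omega$ of the diagonal of $G$ and a map $\gamma:G\to T$ such that $s\le\gamma(x)+\gamma(y)$ whenever $(x,y)\in\Omega$ and $y=a(s)x$.
\end{claim}

\begin{proof} The relation $\{((x,y),s):y=a(s)x\}$ is closed and proper over $G\times G$. Identify $E\times E$ with $E$ by interleaving coordinates. By Lemma~\ref{l:tame} there is an open cover $(W_j)_{j\in\w}$ of $G$ such that $(s_i)$ converges whenever $(x_i)$ and $(a(s_i)x_i)$ are tame nets in one set $W_j$. Take $\beta$ for this cover as in Section~\ref{s:pinch}, and put
$$\Omega=\bigcup_j\{(x,y)\in W_j^2:\beta(x)>j-1\}.$$
Define $\theta:G\to\II^\infty$ by $\theta_n(x)=\min\{1,\tau_n(x)+\max\{0,\beta(x)-n\}\}$. The closure $R$ of
$$\{(\theta x\vee\theta y,s):(x,y)\in\Omega,\ y=a(s)x\}$$
is proper over the first factor. Choose $m_0<m_1<\cdots$ with $R(\II^k)\subset\II^{m_k}$. For $m_k\le n<m_{k+1}$ let $\eta_n$ be the majorant of the coordinate $s_n$ given by the last part of Lemma~\ref{l:maj} with $A=\II^k$. For $n<m_0$ let $\eta_n=1$. Then $(\eta_n):\II^\infty\to T$ is continuous, and $\gamma=(\eta_n\circ\theta)_n$ is as required.
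\end{proof}

Since $G\times G$ is hereditarily Lindel\"of, there is a continuous right-invariant metric $\varrho\le1$ on $G$ for which $\Omega$ is open, $\pi|G$ is continuous, and no set $L_k\cup L_k^{-1}$ is totally bounded.

\begin{claim}\label{c:mu} There is a perfect map $\mu:G\times\II^\infty\to G$ with $\mu(x,0)=x$.
\end{claim}

\begin{proof} Let $3\ell(x)\in(0,1]$ be the distance from $(x,x)$ to $G^2\setminus\Omega$ in the maximum metric induced by $\varrho$. If $\varrho(x,y)\le\ell(x)$, then $(x,y)\in\Omega$ and $\ell(y)\le2\ell(x)$.

For each $j$ choose $\e^j_n\in(0,1]$ such that $\varrho(a(s),1)<2^{-j}$ if $s_n\le\e_n^j$ for all $n$. Put $\e_n=\min_{j\le n}\e^j_n$, and replace $a(s)$ by $a((\e_ns_n)_n)$ and $\gamma_n$ by $\gamma_n/\e_n$. After this change there is a map $\lambda:(0,1]\to(0,1]$ such that $\varrho(a(\lambda(u)s),1)\le u$ for all $s\in\II^\infty$. Write $\lambda_x=\lambda(\ell(x))$ and $\|t\|=\max_nt_n$. Define $\mu(x,t)=a(\lambda_xs)x$, where
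$$s_0=t_0,\qquad s_{n+1}=\max\big\{t_{n+1},\min\{\|t\|,\gamma_n(x)/\lambda_x\}\big\}.$$
This function is continuous by (N1) and (N2), and $\mu(x,0)=x$.

Let $y=\mu(x,t)$. Claim~\ref{c:gamma} and the inequality $s_n\le\|t\|$ give $s_n\le s_{n+1}+\gamma_n(y)/\lambda_x$. As $s_n=0$ for large $n$, we get
$$t_n\le s_n\le\lambda_x^{-1}\sum_{j\ge n}\gamma_j(y).$$
Suppose that $y_i=\mu(x_i,t_i)$ converges. Then $\ell(x_i)$ and $\lambda_{x_i}$ have positive limits. Taking tail sums is a continuous linear operator on $\IR^\infty$. So by (N2) the vectors $t_i$ and the corresponding vectors $s_i$ converge. Hence $x_i=a(\lambda_{x_i}s_i)^{-1}y_i$ converges too.
\end{proof}

The next claim adapts the translation argument of \cite{DT}.

\begin{claim}\label{c:nu} There is a map $\nu:G\times\IH\to G$ such that $\nu(x,0)=x$ and the convergence of $(\nu(x_i,v_i))$ implies that of $(\pi x_i)$ and $(v_i)$.
\end{claim}

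\begin{proof} Choose $k_0<k_1<\cdots$ and decreasing numbers $c_j>0$ such that the path-connected sets $M_j=L_{k_j}\cup L_{k_j}^{-1}$ have two properties. First, for each compact $K\subset G$ some $g\in M_j$ has $\varrho(g,K)>5c_j$. Second, $\varrho(g,1)<c_j$ for all $g\in M_{j+1}$.

For $u\ge0$ let $w_u\in E$ have $n$-th coordinate $\max\{0,u-n\}$ in both factors. Then $x'\wedge w_u\to x$ as $x'\to x$ and $u\to\infty$. Using a partition of unity, choose a continuous function $u=u(x,t)\ge1/t$ on $G\times(0,1]$ such that $x\wedge w_u\in N$ and $\varrho(r_0(x\wedge w_u),x)<t$. Fix a dense sequence $(y_l)$ in $G$, and consider the compact sets
$$K_n=\{y_l\,r_0(z)^{-1}:l\le n,\ z\in N,\ z\le w_{n+1}\}.$$

The rectangles $\Pi_{j,n}=[n,n+1]\times[2^{-j-1},2^{-j+1}]$, where $j,n\in\w$ have the same parity, cover $[0,\infty)\times(0,1]$. For fixed $j$ they form a discrete family. By induction on $j$ choose maps $\psi_j:[0,\infty)\times(0,\infty)\to M_j$ such that
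\begin{itemize}
\item $\psi_j(u,t)=1$ if $t\notin(2^{-j-2},2^{-j+2})$;
\item on $\Pi_{j,n}$ the map $\psi_j$ has a constant value at distance greater than $5c_j$ from the compact set $K_n\cdot\big((\psi_{j-1}\cdots\psi_0)(\Pi_{j,n})\big)^{-1}$.
\end{itemize}
At each point the product $\psi=\cdots\psi_2\psi_1\psi_0$ has at most four non-trivial factors. Hence $\psi(u,t)\to1$ in $G$ as $t\to0$, uniformly in $u$.

Take a closed embedding $\iota$ of $\IH\times\IH$ into the unit sphere of $L=l_2$. Choose a continuous $\e(t)>0$ such that $\e(t)\le1/k_{j+1}$ if $t\le2^{-j+1}$. For $v\ne0$ put $t=\sup_n\min\{v_n,2^{-n}\}$, $u=u(x,t)$, $\varphi=\e(t)\iota(\pi x,v)\in L$, and
$$\nu(x,v)=\varphi\cdot\psi(u,t)\cdot r_0(x\wedge w_u).$$
With $\nu(x,0)=x$ this is a continuous function. If $(u,t)\in\Pi_{j,n}$, then $\varrho(\varphi\psi,K_n)>c_j$. So $\varrho(\nu(x,v),y_l)>c_j$ for all $l\le n$.

Suppose that $\nu(x_i,v_i)\to y$. If $t_i\to0$, then $v_i\to0$ and $\varrho(x_i,y)\to0$, so $\pi x_i\to\pi y$. Now let $t_i\to t>0$. Then eventually $(u_i,t_i)\in\Pi_{j,n_i}$ for a single $j$. If $n_i\to\infty$, we get $\varrho(y,y_l)\ge c_j$ for all $l$, which contradicts density. So $(u_i)$ is eventually bounded, and the last two factors of $\nu(x_i,v_i)$ converge. Then the first factor converges in the closed set $L$, and hence $(\pi x_i,v_i)$ converges.
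\end{proof}

By Claims~\ref{c:mu} and \ref{c:nu} and (N2), the map
$$G\times\IH\times\II^\infty\to G,\qquad(x,v,t)\mapsto\mu\big(\nu(x,v),\ t\vee|\tau x-\tau\nu(x,v)|\big),$$
is perfect. It sends $(x,0,0)$ to $x$. So $G$ satisfies condition (3) of Theorem~\ref{t:main}.
\end{proof}

\section{Uniform direct limits and the proof of Theorem~\ref{t:lcs}}\label{s:lcs}

For an increasing sequence $(X_n)$ of uniform spaces, each a uniform subspace of the next, $\ulim X_n$ denotes their union with the finest uniformity for which all inclusions are uniformly continuous. We use two results of \cite{BR10}.

First, let $k$ be the least index with $x\in X_k$, and choose entourages $U_n$ of $X_n$ for $n\ge k$. Consider the finite chains $x,x_k,x_{k+1},\dots$ in which each $x_n\in X_n$ is $U_n$-close to its predecessor. Their end points form a neighborhood of $x$, and such neighborhoods form a base \cite[1.1]{BR10}. Second, if all $X_n$ are locally compact, then $\ulim X_n$ carries the topology of the topological direct limit \cite[5.4]{BR10}.

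\begin{lemma}\label{l:ulim} Suppose that each uniform space $X_n$ is metrizable, topologically Polish and closed in $X_{n+1}$. Then $X=\ulim X_n$ is an LP-space, and there is a map $\rho:X\to\II^\infty$ with $\rho^{-1}(\II^k)=X_k$ for all $k$.
\end{lemma}

\begin{proof} Bounded uniform pseudometrics extend from subspaces \cite[8.5.6]{En}. So some metric $\varrho\le1$ on $X$ generates the uniformity of each $X_n$. Put $\rho_n(x)=\varrho(x,X_n)$. If $y$ is the end of a chain from $x$ whose step in $X_n$ has length less than $\delta_n$, then $\rho_n(y)\le\sum_{j>n}\delta_j$ for $n\ge k$. Hence $\rho$ is continuous. Conversely, let $\varrho(x,y)<\e_{k-1}$ and $\rho_n(y)<\e_n$ for $n\ge k$. Choose $x_n\in X_n$ with $\varrho(x_n,y)<\e_n$ and $x_n=y$ for large $n$. These points form a chain from $x$ to $y$ with steps shorter than $\e_{n-1}+\e_n$.

Thus $x\mapsto(x,\rho(x))$ embeds $X$ into the LP-space $\hat X\times\II^\infty$, where $\hat X$ is the completion of $(X,\varrho)$. The image is obtained from the closed set $\{(x,t):t_n=\varrho(x,X_n)\mbox{ for all }n\}$ by removing the $F_\sigma$-set $\bigcup_n(\overline X_n\setminus X_n)\times\II^\infty$. So it is a $G_\delta$-set.
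\end{proof}

\begin{lemma}\label{l:arcs} In the situation of Lemma~\ref{l:ulim} let $X$ be a topological group with $X_n^{-1}=X_n$ and $X_nX_n\subset X_{n+1}$. Suppose that for each $n$ some $X_m$ contains a path $\alpha$ with $\alpha(0)=1$ and $\alpha(u)\notin X_n$ for $u>0$. Then there is a perfect map $a:\II^\infty\to X$.
\end{lemma}

\begin{proof} Inductively choose such paths $\alpha_j$ so that for $u>0$ the point $\alpha_j(u)$ lies outside $X_j\cdot(\alpha_{j-1}(\II)\cdots\alpha_0(\II))^{-1}$. The map $a(s)=\cdots\alpha_1(s_1)\alpha_0(s_0)$ satisfies $a^{-1}(X_k)\subset\II^k$. So compact subsets of the $k$-space $\II^\infty$ have compact preimages under $\rho a$. Hence $\rho a$ is perfect, and so is $a$.
\end{proof}

A group $G=\bigcup_nG_n$ has the {\em strong topology} with respect to an increasing sequence of subgroups $G_n$ if $\bigcup_nU_0\cdots U_n$ is a neighborhood of $1$ for any neighborhoods $U_n\subset G_n$ of $1$. The criterion of \cite{BMRSY} for such groups requires local sections of the maps $G_{n+1}\to G_{n+1}/G_n$ and a condition on the $Z$-points of the quotients. We can replace both by a necessary condition.

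\begin{corollary} Let a non-metrizable group $G$ have the strong topology with respect to Polish ANR-subgroups $G_n$, not all locally compact. Then $G$ is an LP-space. It is homeomorphic to an open subspace of $l_2\times\IR^\infty$ if and only if it is an LP-ANR.
\end{corollary}

\begin{proof} By \cite[\S3]{BMRSY}, $G$ has the topology of $\ulim G_n$ for the right uniformities, so Lemma~\ref{l:ulim} applies. By \cite{DT}, one of the complete groups $G_n$ contains a closed copy of $l_2$. Since $G$ is not metrizable, each $G_n$ fails to be open in some $G_m$. So there is a path in $G_m$ from $1$ to a point outside $G_n$. A translate of its part after the last visit to $G_n$ is a path as in Lemma~\ref{l:arcs}. Now apply Proposition~\ref{p:group}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lcs}] In both cases $F$ is complete and is the union of closed absolutely convex metrizable sets $B_n$ such that $2B_n\subset B_{n+1}$ and
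\begin{enumerate}
\item[$(*)$] an absolutely convex set is a neighborhood of zero in $F$ if its intersection with each $B_n$ is a neighborhood of zero in $B_n$.
\end{enumerate}
In case (2) we take a fundamental sequence of bounded sets, and $(*)$ is Grothendieck's localization theorem for DF-spaces \cite{Gr}. In case (1) we use the theorem of Palamodov, Retakh and Wengenroth, see \cite{We96} and \cite[Ch.~6]{We03}. It says that $F$ is complete and that there are increasing absolutely convex neighborhoods of zero $U_n\subset F_n$ such that $F$ and some $F_m$ induce the same topology on $U_n$. An absolutely convex set with a countable base at zero has a metrizable uniformity, and then so does its closure. Hence we can take $B_n=2^n\overline U_n$.

Since $F$ is separable, the complete metrizable uniform spaces $B_n$ are Polish. A basic neighborhood of $x\in B_k$ in $\ulim B_n$ contains a set $x+\sum_{n\ge k}(B_n\cap V_n)$, where the $V_n$ are absolutely convex neighborhoods of zero in $F$. By $(*)$, the space $F$ has the topology of $\ulim B_n$. By Lemma~\ref{l:ulim} and the theorem of Borges, it is an LP-AR.

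If $F$ is metrizable, it is homeomorphic to $l_2$ by the Anderson--Kadec theorem \cite{BP}. If all $B_n$ are locally compact, then $F$ is a topological direct limit of metrizable compacta. By \cite{Ba00}, an infinite-dimensional locally convex space of this kind is homeomorphic to $\IR^\infty$ or $Q\times\IR^\infty$.

It remains to consider a non-metrizable $F$ in which some $B_n$ is not locally compact. Countably many seminorms embed this $B_n$ as a closed convex set into a separable Fr\'echet space. So it is homeomorphic to $l_2$ by \cite{DT}.

Now let $n$ be arbitrary. The metrizable set $B_n$ is not a neighborhood of zero in $F$. By $(*)$, for some $m$ there is a null sequence $(v_j)$ in $B_m\setminus B_n$. Passing to a subsequence, we can assume that the segments $[v_j,v_j\pm v_{j+1}]$ miss the closed set $B_n$. By convexity, one of the two rays $v_{j+1}\pm[0,\infty)v_j$ misses $B_n$. Changing the signs of $v_1,v_2,\dots$ successively, we can assume that this is the ray with the plus sign. The broken line
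$$v_0,\ v_0+v_1,\ v_1,\ v_1+v_2,\ v_2,\ \dots$$
lies in $B_{m+1}\setminus B_n$ and tends to zero. Its reverse is a path as in Lemma~\ref{l:arcs}. By Proposition~\ref{p:group}, $F$ is homeomorphic to $l_2\times\IR^\infty$.

For the converse, note that each of the four spaces is a countable union of closed metrizable subspaces. Let $B$ be a closed bounded absolutely convex set in a strong dual with this property. Its linear span is a Banach space with unit ball $B$. By Baire's theorem, one of the closed metrizable subspaces contains a translate of $\e B$ for some $\e>0$. So $B$ is metrizable.
\end{proof}

\section{Proof of Theorem~\ref{t:fake}}\label{s:fake}

Take an orthonormal family $(b_{k,i})_{k\in\w,\,i\in\IN}$ in $l_2$. Let $D_{k,i}$ be the closed ball of radius $2^{-k-2}$ with center $x_{k,i}=2^{-k}b_{k,i}$. These balls are disjoint, and those with $k\le n$ form a discrete family. So there are maps $\varphi_n:l_2\to(0,1]$ such that for all $k\le n$ and all $i$ we have $\varphi_n(x_{k,i})=1$ and $\varphi_n=1/i$ on the boundary of $D_{k,i}$. Identify $\Lambda$ with $l_2\times\II^\infty$ by a homeomorphism of the first factor, and put
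$$X=\{(x,t)\in l_2\times\II^\infty:t_n\le\varphi_n(x)\mbox{ for all }n\}.$$

By (N1) and (N2), truncation of the coordinates $t_n$ is a continuous retraction onto $X$. So $X$ is an LP-AR. It contains the closed copy $l_2\times\{0\}$ of $l_2$, and its fibers over $l_2$ are closed copies of $\II^\infty\cong\IR^\infty$. The continuous bijection $(x,t)\mapsto(x,(\varphi_n(x)t_n)_n)$ of $l_2\times\II^\infty$ onto $X$ maps each $l_2\times\II^k$ homeomorphically onto $X\cap(l_2\times\II^k)$. Convergent sequences have finite height, so the inverse is sequentially continuous.

Suppose that $h:X\to\IH\times\II^\infty$ is an open embedding. By Lemma~\ref{l:tame}, the point $(0,0)$ has a neighborhood $W$ in $X$ such that the closure $R$ of $\{(\tau w,\tau hw):w\in W\}$ is a proper relation on $\II^\infty$. We can assume that $h(W)=O\times V$ with closed convex $O\subset\IH$ and $V\subset\II^\infty$. Fix $o\in O$. Choose $k$ and a neighborhood $V'$ of zero in $\{t\in\II^\infty:t_n=0\mbox{ for }n<k\}$ such that $(x_{k,i},t)\in W$ for all $i$ and all $t\in V'$.

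Fix $t\in V'$ and a free ultrafilter on $\IN$. The net $\tau h(x_{k,i},t)$ converges to a point $t^*\in V$ with $(t,t^*)\in R$. The preimage under $h$ of the segment from $h(x_{k,i},t)$ to $(o,t^*)$ is a path in $W$. Its end does not depend on $i$, and so lies over at most one of the balls $D_{k,i}$. Hence for almost all $i$ the path contains a point $w_i$ over the boundary of $D_{k,i}$. Then $\tau hw_i\to t^*$, and therefore $(\tau w_i)$ converges. Its limit lies in $\II^k$, because $\tau_n(w_i)\le1/i$ for $n\ge k$. Thus $t^*\in R(\II^k)$.

We have shown that $V'$ lies in the compact set $R^{-1}(R(\II^k))$. This is impossible, since $V'$ lies in no cube $\II^m$. \qed

\end{document}
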